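\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{tikz}
\usetikzlibrary{arrows}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\hS}{\widehat{\mathcal S}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\PD}{\triangle}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\Ent}{\mathsf{Ent}}
\newcommand{\E}{\mathop{\mathsf E}\nolimits}
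\newcommand{\sH}{\mathsf H}
\newcommand{\sI}{\mathsf I}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\pmax}{\pi_{\max}}
\newcommand{\dcut}{\delta_\square}

\title[Sparse graph convergence without upper regularity]{Sparse graph convergence without upper regularity:\\ metric limits, quotients, and energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borgs, Chayes, Cohn, and Zhao proved that five notions of convergence for
sparse graphs agree for uniformly upper regular sequences, whose limits are
integrable graphons. We determine what happens without this hypothesis. Their
equivalence holds for every limit in the completion of the space of graphons
under the cut metric, which is the largest possible range. The proof rests on
an explicit bound for the cut distance in terms of microcanonical ground state
energies. For arbitrary simple graphs whose average degree tends to infinity,
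we show that quotient convergence is equivalent to large deviation
convergence, and that the microcanonical ground state energies converge
exactly when the microcanonical free energies do. The remaining implications
fail, even for regular graphs.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

In \cite{part1,part2}, Borgs, Chayes, Cohn, and Zhao built a limit theory for
sparse graphs of unbounded average degree, extending the dense theory
\cite{dense2} and the work of Bollob\'as and Riordan \cite{BR}. The main
theorem of \cite{part2} compares five notions: convergence in the normalized
cut metric, convergence of quotients, convergence of microcanonical ground
state energies, convergence of microcanonical free energies, and large
deviation (LD) convergence. It states that they agree when the limit is an
$L^1$ graphon and the node weights are suitably restricted. Such a limit
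exists only for uniformly upper regular sequences. Roughly speaking, these are
the sequences whose edges cannot be confined to a small fraction of the blocks
of a bounded partition.

This condition excludes hypercubes, categorical powers, and many geometric
graphs. It even excludes some sequences that converge in metric, because the
space of graphons is not complete \cite[Proposition~2.12]{part1}. Janson
\cite{Janson} explains this failure by viewing the cut norm as an injective
tensor norm. It is therefore natural to ask how much of the equivalence
depends on upper regularity.

Several later papers bear on this question. Kunszenti-Kov\'acs, Lov\'asz, and
Szegedy \cite{KLS} represent limits of quotients of arbitrary graphs by
measures on the square (see also \cite{Dolezal}). Basak and Mukherjee
\cite{BM} prove that the mean-field approximation to the free energy is
asymptotically correct whenever the average degree tends to infinity. Mehrdad
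\cite{Mehrdad} develops an $L\log L$ version of \cite{part1}, in which the
limits are still graphons. For bounded degrees and for energies without the
microcanonical constraint, it is known that energies do not determine
quotients in general \cite{BCG,LW}, although they do for hyperfinite sequences
\cite{LW}.

In this paper we answer the question for graphs whose average degree tends to
infinity. First, the main theorem of \cite{part2} holds for \emph{every} point
of the metric completion, and its assumptions on node weights can be replaced
by necessary and sufficient conditions (Theorem~\ref{thm:main}). Second, with
no regularity assumption at all, quotient convergence is equivalent to LD
convergence, and the two kinds of energy convergence are equivalent to each
other (Theorem~\ref{thm:meanfield}). Third, microcanonical energies do not
determine quotients, even for regular graphs (Theorem~\ref{thm:counter}).
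Figure~\ref{fig:implications} shows the outcome.

Section~\ref{sec:results} contains the definitions and statements, and
Section~\ref{sec:examples} gives examples. The proofs that need no regularity
are in Section~\ref{sec:meanfield}. We treat the limit objects in
Section~\ref{sec:graphons} and sequences of graphs in
Section~\ref{sec:graphs}. The counterexample is constructed in
Section~\ref{sec:counter}.

\subsection{Motivation}

Ground state energies are maxima of linear functions, so they see only convex
hulls of sets of quotients. To recover a graphon $W$ from them, one needs a
coupling that singles out $W$ among its rearrangements. In the dense theory
\cite{dense2} the coupling is $W$ itself, and for integrable $W$ the proof in
\cite{part2} uses $\arctan W$ and a rearrangement inequality. Both choices
depend on the values of $W$, and a general point of the completion has no
values.

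We let the energies choose the coupling. Among couplings $J$ of bounded
complexity, we take one that maximizes the negative of the ground state energy
minus a small multiple of $\|J\|_2^2$. An increment argument in the style of
Frieze and Kannan \cite{FK} shows that a multiple of $J$ approximates $W$ in
the cut metric. The choice was made from the energies alone, so the same
matrix approximates anything else with nearly the same energies.

The link between quotients and large deviations has a different source. When
degrees are large, colorings can be counted by maximizing entropy over
fractional colorings. A fractional coloring is, up to a small error, an
ordinary coloring with more colors. Thus quotients with many colors determine
the number of colorings with few colors.

\begin{figure}
\centering
\begin{tikzpicture}
[n/.style={draw,rounded corners,align=center,minimum height=2.8em,minimum width=7em,font=\small},
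imp/.style={-implies,double equal sign distance,shorten >=.3em,shorten <=.3em},
eqv/.style={implies-implies,double equal sign distance,shorten >=.2em,shorten <=.2em}]
\node[n] (M) at (0,0) {Metric\\convergence};
\node[n] (Q) at (4,0) {Quotient\\convergence};
\node[n] (L) at (4,-1.9) {LD\\convergence};
\node[n] (E) at (8.4,0) {Microcanonical\\ground state energies};
\node[n] (F) at (8.4,-1.9) {Microcanonical\\free energies};
\draw[imp] (M)--(Q);
\draw[imp] (Q)--(E);
\draw[eqv] (Q)--(L);
\draw[eqv] (E)--(F);
\draw[->,dashed] (E.north) to[bend right=16]
  node[above,font=\small] {weakly regular sequences} (M.north);
\end{tikzpicture}
\caption{The implications for simple graphs whose average degree tends to
infinity. Neither horizontal arrow can be reversed in general.}
\label{fig:implications}
\end{figure}

\section{Definitions and main results}
\label{sec:results}

\subsection{Notation}

A weighted graph $G$ has node weights $\alpha_u\ge0$ with positive sum and
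real edge weights $\beta_{uv}=\beta_{vu}$. Loops are allowed. We write $|G|$
for the number of vertices and set
\[
\pi_u=\frac{\alpha_u}{\sum_v\alpha_v},\qquad
\|G\|_1=\sum_{u,v}\pi_u\pi_v|\beta_{uv}|,\qquad
w_{uv}=\frac{\pi_u\pi_v\beta_{uv}}{\|G\|_1},
\]
with $0/0=0$. Thus $\sum_{u,v}|w_{uv}|\le1$. A simple graph has node weights
$1$, edge weights in $\{0,1\}$, and no loops.

Let $\pmax(G)=\max_u\pi_u$. A sequence $(G_n)$ has \emph{no dominant nodes} if
$\pmax(G_n)\to0$. It has \emph{asymptotically uniform node weights} if
\[
|G_n|\to\infty\qquad\text{and}\qquad
\sum_u\bigl|\pi_u(G_n)-1/|G_n|\bigr|\to0,
\]
which implies that it has no dominant nodes.

We denote the simplex of probability vectors in $\R^q$ by $\PD_q$, its center
by $\bu_q$, and the entropy of $p\in\PD_q$ by $h(p)=-\sum_ip_i\log p_i$. The
norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ of a matrix are taken entrywise. We
use the conventions $\inf\emptyset=\infty$ and $\sup\emptyset=\log0=-\infty$.

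\subsection{Convergence in metric}

A \emph{graphon} is a symmetric function in $L^1([0,1]^2)$. The cut norm and
cut distance are
\[
\|W\|_\square=\sup_{S,T\subseteq[0,1]}\Bigl|\int_{S\times T}W\Bigr|,\qquad
\dcut(U,W)=\inf_\sigma\|U-W^\sigma\|_\square,
\]
where $\sigma$ ranges over measure-preserving bijections of $[0,1]$ (modulo
null sets) and $W^\sigma(x,y)=W(\sigma(x),\sigma(y))$. Given a weighted graph
$G$, divide $[0,1]$ into intervals $I_u$ of length $\pi_u$, and let $W_G$
equal $\beta_{uv}/\|G\|_1$ on $I_u\times I_v$. The sequence $(G_n)$ is
\emph{convergent in metric} if $(W_{G_n})$ is Cauchy under $\dcut$.

\begin{definition}
A \emph{generalized graphon} is an element of the completion of the vector
space of graphons under the cut norm.
\end{definition}

The bilinear form $W(f,g)=\int W(x,y)f(x)g(y)\,dx\,dy$ on bounded measurable
functions satisfies
\begin{equation}\label{eq:form}
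|W(f,g)|\le\|W\|_\square\qquad\text{if }0\le f,g\le1.
\end{equation}
It therefore extends by continuity to generalized graphons, as do $W^\sigma$
and $\dcut$. We say that $G_n$ \emph{converges to $W$ in metric} if
$\dcut(W_{G_n},W)\to0$.

Every sequence that is convergent in metric converges to some generalized
graphon. Indeed, one can pass to a subsequence whose consecutive distances are
summable, and then rearrange its terms one at a time to make it Cauchy in the
cut norm.

\subsection{Quotients, energies, and large deviations}

The definitions in this subsection are those of \cite{part2}. A
\emph{coloring} of $G$ is any map $\phi\colon V(G)\to[q]$, and a
\emph{fractional coloring} is a family $\rho$ of vectors $\rho_u\in\PD_q$
indexed by $V(G)$. We regard colorings as fractional colorings by unit
vectors. The quotient of $G$ by $\rho$ is
\[
G/\rho=\Bigl(\sum_u\pi_u\rho_u,\ \sum_{u,v}w_{uv}\,\rho_u\rho_v^T\Bigr).
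\]
It lies in $\hS_q=\PD_q\times\R^{q\times q}$, which we give the $\ell^1$
metric $d_1$. We write $\alpha(x)$ and $\beta(x)$ for the two components of
$x\in\hS_q$. Every quotient of a graph lies in the compact set $\cS_q$ of
points with $\|\beta(x)\|_1\le1$.

Let $\cS_q(G)$ be the set of quotients $G/\phi$ by colorings. The sequence
$(G_n)$ has \emph{convergent quotients} if, for each $q$, the sets
$\cS_q(G_n)$ converge in the Hausdorff metric to a closed set $\cS_q^\infty$.

For a symmetric matrix $J\in\R^{q\times q}$, the energy of a coloring is
$E_\phi(G,J)=-\langle\beta(G/\phi),J\rangle$. For $\ba\in\PD_q$ and $\eps>0$,
let $\Omega_{\ba,\eps}(G)$ be the set of colorings with
$\|\alpha(G/\phi)-\ba\|_\infty\le\eps$. We define
\begin{align*}
E_{\ba,\eps}(G,J)&=\min_{\phi\in\Omega_{\ba,\eps}(G)}E_\phi(G,J),\\
F_{\ba,\eps}(G,J)&=-\frac1{|G|}\log\sum_{\phi\in\Omega_{\ba,\eps}(G)}e^{-|G|E_\phi(G,J)},\\
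N_G(x,\eps)&=\frac1{|G|}\log\#\{\phi:d_1(G/\phi,x)\le\eps\}\qquad(x\in\hS_q).
\end{align*}
All three are monotone in $\eps$. Say that $f_n(\eps)$ has \emph{double limit}
$L$ if
\[
\lim_{\eps\to0}\liminf_{n\to\infty}f_n(\eps)=\lim_{\eps\to0}\limsup_{n\to\infty}f_n(\eps)=L.
\]
The sequence $(G_n)$ has \emph{convergent microcanonical ground state
energies} if $E_{\ba,\eps}(G_n,J)$ has a double limit $E_\ba(J)$ for all $q$,
$\ba$, and $J$. \emph{Convergent microcanonical free energies} and their
limits $F_\ba(J)$ are defined in the same way. The sequence is \emph{LD
convergent} with rate functions $I_q$ if $|G_n|\to\infty$ and
$N_{G_n}(x,\eps)$ has double limit $\log q-I_q(x)$ for all $q$ and all
$x\in\hS_q$.

We will use the following implications, which hold for all sequences.

\begin{theorem}[Theorems 2.6 and 2.9 and Lemma 3.2 in \cite{part2}]
\label{thm:known}
Let $(G_n)$ be a sequence of weighted graphs.
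\begin{enumerate}
\item[(i)] If it is LD convergent, then its quotients converge to
$\cS_q^\infty=\{x:I_q(x)<\infty\}$, and its microcanonical free energies
converge to
\[
F_\ba(J)=\inf_{x:\,\alpha(x)=\ba}\bigl(I_q(x)-\langle\beta(x),J\rangle\bigr)-\log q.
\]
\item[(ii)] If its quotients converge, then its microcanonical ground state
energies converge to
$E_\ba(J)=\min\{-\langle\beta(x),J\rangle:x\in\cS_q^\infty,\ \alpha(x)=\ba\}$.
\item[(iii)] If $|G_n|\to\infty$ and its microcanonical free energies
converge, then its microcanonical ground state energies converge to
$E_\ba(J)=\lim_{\lambda\to\infty}F_\ba(\lambda J)/\lambda$, and
\[
-\frac1{|G_n|}\log\sum_{\phi\colon V(G_n)\to[q]}e^{-|G_n|E_\phi(G_n,J)}\to\inf_{\ba\in\PD_q}F_\ba(J).
\]
\end{enumerate}
\end{theorem}

\subsection{Limiting expressions}

Let $\FP_q$ be the set of \emph{fractional partitions}, that is, measurable
maps $\rho=(\rho_1,\dots,\rho_q)\colon[0,1]\to\PD_q$. Set
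$\alpha(\rho)=\int\rho$ and $\Ent(\rho)=\int h(\rho(x))\,dx$. For a
generalized graphon $W$, let $W/\rho\in\hS_q$ have components $\alpha(\rho)$
and $(W(\rho_i,\rho_j))_{i,j}$, and let $\hS_q(W)=\{W/\rho:\rho\in\FP_q\}$.
The microcanonical ground state energies, microcanonical free energies, and
rate functions of $W$ are
\begin{align*}
\EE_\ba(W,J)&=\inf_{\alpha(\rho)=\ba}\bigl(-\langle\beta(W/\rho),J\rangle\bigr),\\
\FF_\ba(W,J)&=\inf_{\alpha(\rho)=\ba}\bigl(-\langle\beta(W/\rho),J\rangle-\Ent(\rho)\bigr),\\
I_q(x,W)&=\inf_{W/\rho=x}\bigl(\log q-\Ent(\rho)\bigr).
\end{align*}
For graphons these are the expressions in \cite{part2}. Our main theorem is
the following.

\begin{theorem}\label{thm:main}
Let $W$ be a generalized graphon, and let $(G_n)$ be any sequence of weighted
graphs. The following statements are equivalent:
\begin{enumerate}
\item[(i)] $(G_n)$ has no dominant nodes and converges to $W$ in metric.
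\item[(ii)] $\cS_q(G_n)\to\hS_q(W)$ in the Hausdorff metric for every $q$.
\item[(iii)] The microcanonical ground state energies of $(G_n)$ converge to
those of $W$.
\end{enumerate}
The following statements are also equivalent to each other:
\begin{enumerate}
\item[(i$'$)] $(G_n)$ has asymptotically uniform node weights and converges to
$W$ in metric.
\item[(iv)] $(G_n)$ is LD convergent with rate functions $I_q(\cdot,W)$.
\item[(v)] The microcanonical free energies of $(G_n)$ converge to those of
$W$.
\end{enumerate}
\end{theorem}

Theorem~2.10 of \cite{part2} is the case in which $W\in L^1$, the sequence is
assumed to have no dominant nodes, and, for (iv) and (v), all node weights are
$1$. The class of limits cannot be enlarged further, since every metric limit
is a generalized graphon. We prove Theorem~\ref{thm:main} in
Section~\ref{sec:graphs}.

\subsection{Weak regularity}

For a generalized graphon $W$ and $t\ge1$, define
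\[
\kappa_t(W)=\inf_U\bigl(\|W-U\|_\square+t^{-1/2}\|U\|_2\bigr),
\]
where $U$ ranges over graphons in $L^2$. This is the $K$-functional of
interpolation theory for the cut norm and the $L^2$ norm. It is $1$-Lipschitz
with respect to $\dcut$. For each $W$ it decreases to $0$ as $t\to\infty$,
because $L^2$ graphons are dense. We compare energies by means of
\[
D_q(W,W')=\sup_{\|J\|_\infty\le1}\bigl|\EE_{\bu_q}(W,J)-\EE_{\bu_q}(W',J)\bigr|.
\]
The main step in the proof of Theorem~\ref{thm:main} is the next inequality,
which we prove in Section~\ref{sec:graphons}. It assumes nothing about $W'$.

\begin{theorem}\label{thm:inequality}
For all generalized graphons $W$ and $W'$ and all $m\in\N$,
\[
\dcut(W,W')\le36\,\kappa_m(W)+16\,m\,D_{2^m}(W,W').
\]
\end{theorem}

The same quantity provides the replacement for uniform upper regularity.

\begin{definition}
A sequence $(G_n)$ is \emph{weakly regular} if $\sup_n\kappa_t(W_{G_n})\to0$
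as $t\to\infty$.
\end{definition}

In other words, for each $\eps>0$ the graphons $W_{G_n}$ are within $\eps$ in
cut norm of graphons with uniformly bounded $L^2$ norms. Every sequence that
is totally bounded under $\dcut$ is weakly regular, by the properties of
$\kappa_t$ just listed. This includes the uniformly upper regular sequences,
by \cite[Theorem~2.13]{part2}. Hence the following result contains
\cite[Theorem~2.15]{part2}, and it shows that weak regularity is exactly the
hypothesis needed there.

\begin{theorem}\label{thm:weak}
Let $(G_n)$ be a sequence of weighted graphs with no dominant nodes. The
following statements are equivalent:
\begin{enumerate}
\item[(i)] $(G_n)$ is convergent in metric.
\item[(ii)] $(G_n)$ is weakly regular and has convergent quotients.
\item[(iii)] $(G_n)$ is weakly regular and has convergent microcanonical
ground state energies.
\end{enumerate}
If the node weights are asymptotically uniform, these are also equivalent to
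each of the following:
\begin{enumerate}
\item[(iv)] $(G_n)$ is weakly regular and LD convergent.
\item[(v)] $(G_n)$ is weakly regular and has convergent microcanonical free
energies.
\end{enumerate}
\end{theorem}

\subsection{Arbitrary graphs of unbounded average degree}

We now drop weak regularity. Call $(G_n)$ \emph{diffuse} if it has no dominant
nodes and
\[
\kappa_{1/\pmax(G_n)}(W_{G_n})\to0.
\]
A simple graph $G$ of average degree $d>0$ has $\|W_G\|_2^2=|G|/d$, so
$\kappa_{|G|}(W_G)\le d^{-1/2}$. Thus \emph{every} sequence of simple graphs
with average degree tending to infinity is diffuse.

Below, $P$ denotes a $k\times q$ matrix with rows $P_1,\dots,P_k\in\PD_q$. For
$y\in\cS_k$ and $\bb\in\PD_k$, let
\[
yP=\bigl(P^T\alpha(y),\,P^T\beta(y)P\bigr)\in\cS_q,\qquad
h(\bb,P)=\sum_{i=1}^kb_i\,h(P_i).
\]

\begin{theorem}\label{thm:meanfield}
Let $(G_n)$ be a sequence of simple graphs whose average degree tends to
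infinity or, more generally, a diffuse sequence of weighted graphs with
asymptotically uniform node weights.
\begin{enumerate}
\item[(i)] The sequence has convergent quotients if and only if it is LD
convergent. In that case
\begin{equation}\label{eq:rate}
I_q(x)=\log q-\lim_{\eps\to0}s_q(x,\eps),
\end{equation}
where $s_q(x,\eps)$ is the supremum of $h(\alpha(y),P)$ over all $k$, all
$y\in\cS_k^\infty$, and all $P$ with $d_1(yP,x)\le\eps$.
\item[(ii)] Its microcanonical ground state energies converge if and only if
its microcanonical free energies converge. In that case
\begin{equation}\label{eq:free}
F_\ba(J)=\lim_{\eps\to0}\ \inf\bigl(E_\bb(PJP^T)-h(\bb,P)\bigr),
\end{equation}
where the infimum is over all $k$, all $\bb\in\PD_k$, and all $P$ with
$\|P^T\bb-\ba\|_1\le\eps$.
\end{enumerate}
\end{theorem}

For simple graphs we can identify the exact range of \eqref{eq:rate}. Write
$e(G)$ for the number of edges, $\Delta(G)$ for the maximum degree, and
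$\nu(G)$ for the size of a largest matching.

\begin{theorem}\label{thm:range}
Let $(G_n)$ be a sequence of simple graphs with $|G_n|\to\infty$ and
$e(G_n)>0$. If
\begin{equation}\label{eq:range}
\Delta(G_n)=o\bigl(e(G_n)\bigr)\qquad\text{and}\qquad
\nu(G_n)=o\bigl(|G_n|+e(G_n)\bigr),
\end{equation}
then the conclusions of Theorem~\ref{thm:meanfield} hold. Conversely, if
$(G_n)$ is LD convergent with the rate functions \eqref{eq:rate}, then
\eqref{eq:range} holds.
\end{theorem}

We prove these two theorems in Section~\ref{sec:meanfield}. Our last result,
proved in Section~\ref{sec:counter}, shows that Figure~\ref{fig:implications}
is complete.

\begin{theorem}\label{thm:counter}
There are sequences of regular simple graphs, with degrees tending to
infinity, of each of the following kinds:
\begin{enumerate}
\item[(i)] The microcanonical ground state energies and free energies
converge, but the quotients do not.
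\item[(ii)] The sequence is LD convergent, but it is not convergent in metric.
\end{enumerate}
\end{theorem}

\section{Further remarks and examples}
\label{sec:examples}

\subsection{Rates for $L^p$ graphons}

Theorem~\ref{thm:inequality} also makes the results of \cite{part2}
quantitative. Let $1<p\le2$. Truncating $W$ at height $t^{1/p}\|W\|_p$ gives
$\kappa_t(W)\le2\|W\|_p\,t^{1/p-1}$. Hence
\[
\dcut(W,W')\le72\,\|W\|_p\,m^{1/p-1}+16\,m\,D_{2^m}(W,W').
\]

\subsection{Distance graphs}

Here is a natural sequence whose limit is not a graphon. Identify $[0,1]$, as
a measure space, with the torus $\R^2/\Z^2$. For $0<\delta<1/8$, let
$W_\delta$ be the indicator of the pairs whose distance is within $\delta$ of
$1/4$, normalized to have integral $1$. It is a convolution kernel. Its
eigenvalue at $\xi\in\Z^2$ is an average of the values
$\mathrm J_0(2\pi r|\xi|)$ of the Bessel function over $|r-1/4|\le\delta$.
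Since $\mathrm J_0$ is continuous and vanishes at infinity, these eigenvalues
converge uniformly in $\xi$ as $\delta\to0$. The cut norm is at most the
operator norm on $L^2$, so $W_\delta$ converges to a generalized graphon $W$.

Now join two points of the $n\times n$ grid in the torus if their distance is
within $\delta_n$ of $1/4$. If $\delta_n\to0$ slowly enough, these graphs
converge to $W$ in metric, and Theorem~\ref{thm:main} applies to them. When
the torus is cut into $k^2$ equal squares, $W$ puts all of its mass on
$O(k^3)$ of the $k^4$ pairs of squares. A graphon at distance zero from $W$
would thus have integral close to $1$ on sets of arbitrarily small measure,
which is impossible. In particular, no subsequence is uniformly upper regular.

\subsection{Cliques among isolated vertices}

Part (i) of Theorem~\ref{thm:counter} is easy if irregular graphs are allowed.
Let $G_n$ have $n$ vertices, and let its edges form one clique of size
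$\lfloor n^{2/3}\rfloor$ for odd $n$ and two disjoint such cliques for even
$n$. The microcanonical constraint does not affect the cliques, so
$E_\ba(J)=-\max_{p\in\PD_q}p^TJp$. However, only the even terms have quotients
with $\beta$ near $\operatorname{diag}(1/2,1/2)$. This example, a variant of
those in \cite[Section~3.3]{part2}, works by making the constraint vacuous.
That cannot be done in a regular graph, and Section~\ref{sec:counter} uses a
different mechanism.

\section{Convergence without regularity assumptions}
\label{sec:meanfield}

In this section we prove Theorems~\ref{thm:meanfield} and~\ref{thm:range}. The
counting estimate behind them is a microcanonical form of the mean-field
approximation of Basak and Mukherjee \cite{BM}. We derive it by the method of
correlation rounding \cite{BRS,RT}, which Jain, Koehler, and Risteski
\cite{JKR} applied to free energies.

We view a fractional coloring of $G$ as a fractional partition that is
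constant on each $I_u$. Then $G/\rho=W_G/\rho$. Conversely, averaging a
fractional partition over the intervals $I_u$ preserves $W_G/\rho$ and does
not decrease $\Ent(\rho)$.

\subsection{Rounding and conditioning}

The \emph{rounding} of a fractional coloring $\rho$ is the random coloring
whose values $\phi(u)$ are independent with laws $\rho_u$. We write $\sH$ and
$\sI$ for the entropy and mutual information of random variables.

\begin{definition}\label{def:mf}
A sequence $(G_n)$ is \emph{mean field} if $|G_n|\to\infty$ and for each $q$
there are positive numbers $\eta_n\to0$ with the following properties.
\begin{enumerate}
\item[(R)] If $\phi$ is the rounding of a fractional coloring $\rho$ of $G_n$,
then
\[
\E d_1(G_n/\phi,G_n/\rho)\le\eta_n.
\]
\item[(C)] For every random coloring $\phi$ of $G_n$, there is a random
variable $Y$ with finitely many values such that
\[
\sI(\phi;Y)\le\eta_n|G_n|\qquad\text{and}\qquad
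\E d_1\bigl(\E[G_n/\phi\mid Y],\,G_n/\rho^Y\bigr)\le\eta_n,
\]
where $\rho^Y_u$ is the conditional law of $\phi(u)$ given $Y$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:diffuse}
Every diffuse sequence is mean field.
\end{lemma}

\begin{proof}
Let $G=G_n$ and $\eta=\sqrt{\pmax}+\kappa_{1/\pmax}(W_G)$, so that $\eta\to0$.
Write $W_G=U+Z$ with
\[
\|Z\|_\square+\sqrt{\pmax}\,\|U\|_2\le\eta.
\]
Averaging over the blocks $I_u\times I_v$ fixes $W_G$ and increases neither
norm, so we may assume that $U$ takes a constant value $U_{uv}$ on each block.
By \eqref{eq:form}, $Z$ contributes at most $2q^2\|Z\|_\square$ to each of the
distances in (R) and (C).

For (R), each coordinate of $\alpha(G/\phi)$ has the correct mean and has
variance at most $\sum_u\pi_u^2\le\pmax$. The contribution of $U$ to
$\beta_{ij}(G/\phi)$ is
\[
X=\sum_{u,v}\pi_u\pi_vU_{uv}\one_{\phi(u)=i}\one_{\phi(v)=j}.
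\]
Changing $\phi(u)$ changes $X$ by at most $c_u=2\pi_u\sum_v\pi_v|U_{uv}|$. The
Efron--Stein and Cauchy--Schwarz inequalities give
$\Var X\le\frac12\sum_uc_u^2\le2\pmax\|U\|_2^2$. The mean of $X$ differs from
$U(\rho_i,\rho_j)$ only through the diagonal terms, and so by at most
$\sum_u\pi_u^2|U_{uu}|\le\sqrt{\pmax}\,\|U\|_2$. Altogether,
\[
\E d_1(G/\phi,G/\rho)\le q\sqrt{\pmax}+q^2\bigl(2\|Z\|_\square+3\sqrt{\pmax}\,\|U\|_2\bigr)\le4q^2\eta.
\]

For (C), let $m=\lceil\eta|G|\rceil$. Choose vertices $v_1,\dots,v_m$ with law
$\pi$, independently of each other and of $\phi$. Let $Y_k$ record
$v_1,\dots,v_k$ and their colors. For each vertex $u$, the chain rule gives
\[
\sum_{k=0}^{m-1}\sum_v\pi_v\,\sI\bigl(\phi(u);\phi(v)\mid Y_k\bigr)=\sI(\phi(u);Y_m)\le\log q.
\]
Hence there is a $k<m$ such that $Y=Y_k$ satisfies
\[
\sum_{u,v}\pi_u\pi_v\,\sI\bigl(\phi(u);\phi(v)\mid Y\bigr)\le\frac{\log q}m.
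\]
We also have $\sI(\phi;Y)\le k\log q\le\eta|G|\log q$.

Let $C_{uv}$ be the conditional law of $(\phi(u),\phi(v))$ given $Y$, minus
the product of its marginals. Pinsker's inequality gives
$\E\|C_{uv}\|_1^2\le2\,\sI(\phi(u);\phi(v)\mid Y)$. The first components of
$\E[G/\phi\mid Y]$ and $G/\rho^Y$ agree. The contribution of $U$ to the
expected distance between the second components is at most
\[
\E\sum_{u,v}\pi_u\pi_v|U_{uv}|\,\|C_{uv}\|_1
\le\|U\|_2\sqrt{\frac{2\log q}m}\le\sqrt{2\eta\log q},
\]
where we used $1/m\le\pmax/\eta$. All of these bounds tend to zero.
\end{proof}

\subsection{Counting colorings}

For a fractional coloring $\rho$ of $G$ and a point $x\in\hS_q$, set
\[
\Ent_G(\rho)=\frac1{|G|}\sum_uh(\rho_u),\qquad
S_G(x,\eps)=\sup\{\Ent_G(\rho):d_1(G/\rho,x)\le\eps\}.
\]
Since $\Ent(\rho)=\sum_u\pi_uh(\rho_u)$, we have
\begin{equation}\label{eq:twoent}
|\Ent_G(\rho)-\Ent(\rho)|\le\log q\,\sum_u\bigl|\pi_u-1/|G|\bigr|.
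\end{equation}

\begin{prop}\label{prop:count}
Let $(G_n)$ be mean field and let $q\in\N$. There are $\eps_n\to0$ such that,
for all large $n$, all $x\in\hS_q$, and all $\eps\ge0$,
\[
N_{G_n}(x,\eps)\le S_{G_n}(x,\eps+\eps_n)+\eps_n,\qquad
S_{G_n}(x,\eps)\le N_{G_n}(x,\eps+\eps_n)+\eps_n.
\]
\end{prop}

\begin{proof}
Let $G=G_n$, and let $\eta=\eta_n<1$ be as in Definition~\ref{def:mf}. In each
inequality we may assume that the left side is finite.

Choose $\phi$ uniformly among the colorings with $d_1(G/\phi,x)\le\eps$, and
take $Y$ from (C). By subadditivity of entropy,
\[
\E\Ent_G(\rho^Y)\ge\sH(\phi\mid Y)/|G|\ge N_G(x,\eps)-\eta.
\]
Balls are convex, so $\E[G/\phi\mid Y]$ is within $\eps$ of $x$. By Markov's
inequality, $d_1(G/\rho^Y,x)\le\eps+\sqrt\eta$ with probability at least
$1-\sqrt\eta$. Therefore
\[
\E\Ent_G(\rho^Y)\le S_G(x,\eps+\sqrt\eta)+\sqrt\eta\log q,
\]
which proves the first inequality.

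For the second, let $d_1(G/\rho,x)\le\eps$ and let $\phi$ be the rounding of
$\rho$. By (R), we have $d_1(G/\phi,x)\le\eps+\sqrt\eta$ with probability at
least $1-\sqrt\eta$. Conditioning on whether this event occurs gives
\[
|G|\,\Ent_G(\rho)=\sH(\phi)\le\log2+|G|\,N_G(x,\eps+\sqrt\eta)+\sqrt\eta\,|G|\log q.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:meanfield}}
\label{sec:mfproof}

We prove the conclusions for every mean field sequence with asymptotically
uniform node weights, which suffices by Lemma~\ref{lem:diffuse}. One direction
of each part is contained in Theorem~\ref{thm:known}.

\begin{proof}[Proof of (i)]
Suppose that the quotients converge. By Proposition~\ref{prop:count}, it is
enough to show that for every $\eps>0$,
\begin{equation}\label{eq:sandwich}
s_q(x,\eps/2)\le\liminf_{n\to\infty}S_{G_n}(x,\eps)\le\limsup_{n\to\infty}S_{G_n}(x,\eps)\le s_q(x,2\eps).
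\end{equation}
Given a coloring $\psi\colon V(G_n)\to[k]$ and a matrix $P$, let $P_\psi$ be
the fractional coloring $u\mapsto P_{\psi(u)}$. By \eqref{eq:twoent},
\begin{equation}\label{eq:compose}
G_n/P_\psi=(G_n/\psi)P,\qquad
\Ent_{G_n}(P_\psi)=h\bigl(\alpha(G_n/\psi),P\bigr)+o(1),
\end{equation}
uniformly in $\psi$. Each $y\in\cS_k^\infty$ is a limit of quotients
$G_n/\psi_n$, so \eqref{eq:compose} gives the first inequality in
\eqref{eq:sandwich}.

For the last inequality, fix $0<\delta<\eps/3$. Choose $k$ and $P$ so that
every $p\in\PD_q$ satisfies $\|p-P_i\|_1\le\delta$ and
$|h(p)-h(P_i)|\le\delta$ for some $i$. Any fractional coloring $\rho$ of $G_n$
can then be approximated vertex by vertex by some $P_\psi$, and
\[
d_1(G_n/\rho,G_n/P_\psi)\le3\delta,\qquad
|\Ent_{G_n}(\rho)-\Ent_{G_n}(P_\psi)|\le\delta.
\]
The quotient $G_n/\psi$ is within $o(1)$ of $\cS_k^\infty$, and the map
$y\mapsto yP$ is $1$-Lipschitz. Thus \eqref{eq:compose} gives
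$\limsup_nS_{G_n}(x,\eps)\le s_q(x,2\eps)+\delta$. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of (ii)]
Suppose that the microcanonical ground state energies converge, and let $F^*$
be the right side of \eqref{eq:free}.

Assume first that the quotients also converge. By (i) and
Theorem~\ref{thm:known}(i), the microcanonical free energies converge to
\begin{equation}\label{eq:Fs}
\inf_{x:\,\alpha(x)=\ba}\Bigl(-\langle\beta(x),J\rangle-\lim_{\eps\to0}s_q(x,\eps)\Bigr).
\end{equation}
This is the infimum of
\[
\liminf_{j\to\infty}\Bigl(-\langle\beta(y_jP^{(j)}),J\rangle-h(\alpha(y_j),P^{(j)})\Bigr)
\]
over all sequences of points $y_j\in\cS_{k_j}^\infty$ and matrices $P^{(j)}$
such that $y_jP^{(j)}$ converges to a point with first component $\ba$. Since
$\cS_q$ is compact, the infimum is unchanged if we require only that
$\alpha(y_jP^{(j)})\to\ba$. We have
$\langle\beta(yP),J\rangle=\langle\beta(y),PJP^T\rangle$, so
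Theorem~\ref{thm:known}(ii) shows that \eqref{eq:Fs} equals $F^*$.

In general, compactness of the Hausdorff metric and a diagonal argument show
that every subsequence has a further subsequence with convergent quotients.
Along it the free energies have double limit $F^*$, and $F^*$ does not depend
on the subsequence. Recall that $F_{\ba,\eps}$ is nonincreasing in $\eps$. If
$\limsup_nF_{\ba,\eps}(G_n,J)>F^*$ for some $\eps$, then a subsequence
attaining this upper limit gives a contradiction. If
$\lim_{\eps\to0}\liminf_nF_{\ba,\eps}(G_n,J)<F^*-c$ for some $c>0$, choose
$n_1<n_2<\cdots$ with $F_{\ba,1/j}(G_{n_j},J)<F^*-c$. Every double limit along
a subsequence of $(G_{n_j})$ is then at most $F^*-c$, again a contradiction.
Hence the whole sequence has double limit $F^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:range}}

We abbreviate $G=G_n$, $e=e(G_n)$, $\Delta=\Delta(G_n)$, and $\nu=\nu(G_n)$.

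Assume \eqref{eq:range}. By Section~\ref{sec:mfproof}, it suffices to show
that the sequence is mean field. Let $\delta_n=\nu/(|G|+e)$. For each $n$,
either $e\ge|G|/\sqrt{\delta_n}$ or $\nu\le(\delta_n+\sqrt{\delta_n})|G|$.
Lemma~\ref{lem:diffuse} covers the indices of the first kind, so we may assume
that $\nu=o(|G|)$.

If $\phi$ is the rounding of $\rho$, then $\E[G/\phi]=G/\rho$, because there
are no loops. Changing $\phi(u)$ changes $\beta_{ij}(G/\phi)$ by at most
$\deg(u)/e$, so its variance is at most $\Delta/e$ by the Efron--Stein
inequality. Each $\alpha_i(G/\phi)$ has variance at most $1/|G|$. This proves
(R). For (C), let $Y$ record the colors of the $2\nu$ vertices of a largest
matching. Then $\sI(\phi;Y)\le2\nu\log q$. Every edge has an endpoint whose
color is determined by $Y$, so $\E[G/\phi\mid Y]=G/\rho^Y$.

Conversely, assume LD convergence with the rate functions \eqref{eq:rate}.
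Take $k=1$, and let the single row of $P$ be $\bu_q$. We find that $I_q$
vanishes at a point $x$ with $\beta_{ij}(x)=q^{-2}$ for all $i,j$, and this
point lies in $\cS_q^\infty$ by Theorem~\ref{thm:known}(i). Every quotient of
$G$ has a row of $\beta$ with sum at least $\Delta/(2e)$. Hence
$\limsup\Delta/(2e)\le1/q$ for every $q$, and $\Delta=o(e)$.

It remains to bound $\nu$. Use the two colors $\pm1$ and the coupling
$J_{st}=st$, and let
\[
Z_n=\sum_{\sigma\in\{\pm1\}^{V(G)}}\exp\Bigl(|G|\sum_{u,v}w_{uv}\sigma_u\sigma_v\Bigr).
\]
Let $\Psi_n$ be the maximum of
$\langle\beta(G/\rho),J\rangle+\Ent_G(\rho)$ over fractional colorings. By
Theorem~\ref{thm:known}(i) and (iii), together with \eqref{eq:rate} and
\eqref{eq:compose},
\begin{equation}\label{eq:ising}
\lim_{n\to\infty}\frac{\log Z_n}{|G_n|}
\le\sup_{k,\ y\in\cS_k^\infty,\ P}\bigl(\langle\beta(yP),J\rangle+h(\alpha(y),P)\bigr)
\le\liminf_{n\to\infty}\Psi_n.
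\end{equation}

Suppose that $\nu\ge c(|G|+e)$ along a subsequence, where $c>0$. Then
$c|G|\le e\le|G|/c$. At most $c|G|/2$ vertices have degree above $D=4/c^2$, so
there is a matching $M$ of at least $c|G|/2$ edges whose endpoints have degree
at most $D$. Let $\rho$ attain $\Psi_n$, and let $m_u$ be the mean of
$\rho_u$. Optimizing one coordinate at a time gives
$m_u=\tanh(2|G|\sum_vw_{uv}m_v)$. Hence $|m_u|\le\tanh(D/c)<1$ for every
vertex covered by $M$.

Modify the product measure $\prod_u\rho_u$ by adding $\theta\sigma_u\sigma_v/4$
to the law of $(\sigma_u,\sigma_v)$ for each $uv\in M$, keeping these pairs and
the unmatched vertices independent. For small $\theta>0$, depending only on
$c$, this is a probability measure with the same one-vertex marginals. Each
pair raises the expectation of $\sum w_{uv}\sigma_u\sigma_v$ by
$\theta/e\ge c\theta/|G|$, and the edges outside $M$ are unaffected. Each pair
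lowers the entropy by its divergence from the product law, which is at most
$C\theta^2$ for a constant $C=C(c)$. For $\theta<c/C$, the Gibbs variational
principle gives
\[
\frac{\log Z_n}{|G_n|}\ge\Psi_n+\frac c2\,(c\theta-C\theta^2)
\]
along the subsequence, which contradicts \eqref{eq:ising}. \qed

\section{Convergent sequences of generalized graphons}
\label{sec:graphons}

\subsection{Continuity and compactness of quotients}

By \eqref{eq:form}, for every $\rho\in\FP_q$,
\begin{equation}\label{eq:lip}
d_1(W/\rho,W'/\rho)\le q^2\|W-W'\|_\square.
\end{equation}
Rearranging $W$ and $\rho$ together preserves the quotient and the entropy. It
follows that $\hS_q(W)$ and $\EE_\ba(W,J)$ are Lipschitz functions of $W$ with
respect to $\dcut$. Define
\[
S(W,x,\eps)=\sup\{\Ent(\rho):\rho\in\FP_q,\ d_1(W/\rho,x)\le\eps\}.
\]

\begin{lemma}\label{lem:compact}
For every generalized graphon $W$, the set $\hS_q(W)$ is compact, and
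$\lim_{\eps\to0}S(W,x,\eps)=\log q-I_q(x,W)$.
\end{lemma}

\begin{proof}
The set $\FP_q$ is compact in the weak topology of $L^2([0,1])^q$. The map
$\rho\mapsto W/\rho$ is weakly continuous when $W$ is a step function. Step
functions are dense in the cut norm, so by \eqref{eq:lip} it is weakly
continuous for all $W$. The function $\Ent$ is concave and norm continuous,
hence weakly upper semicontinuous. Both claims follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inequality}}

Both sides of the inequality are continuous in the cut norm, so we may assume
that $W$ and $W'$ are step functions. In this subsection an
\emph{equipartition} is a measurable map $\phi\colon[0,1]\to[q]$ whose classes
have measure $1/q$. We write $J^\phi(x,y)=J_{\phi(x)\phi(y)}$ and
$\|J\|_2^2=q^{-2}\sum_{i,j}J_{ij}^2$, so that $\|J^\phi\|_2=\|J\|_2$. For a
step function $W$,
\[
\cC(W,J):=-\EE_{\bu_q}(W,J)=\max_\phi\,\langle W,J^\phi\rangle,
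\]
where the maximum is over equipartitions. Indeed, a fractional partition can
be replaced by splitting each step $R$ into parts of measure $\int_R\rho_i$.

Let $\cJ_k$ be the compact set of $2^k\times2^k$ matrices of the form
\[
J=\sum_{i=1}^ks_i\,g_ig_i^T,\qquad s_i\in\{\pm1\},\quad g_i\in[-1,2]^{2^k}.
\]
Such a matrix has $\|J\|_\infty\le4k$. Splitting each $g_i$ into its positive
and negative parts and using \eqref{eq:form}, we get
\begin{equation}\label{eq:nine}
|\langle Z,J^\phi\rangle|\le9k\|Z\|_\square
\end{equation}
for every graphon $Z$. Fix $\eps>0$, and define
\[
\Phi_k(W)=\max_{J\in\cJ_k}\Bigl(\cC(W,J)-\frac\eps2\|J\|_2^2\Bigr),
\]
with $\Phi_0(W)=0$. This quantity depends only on the energies of $W$. The
next lemma shows that it also controls approximation in the cut norm.

\begin{lemma}\label{lem:increment}
Let $W$ be a step graphon, let $J\in\cJ_k$, and let $\phi$ be an equipartition
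into $2^k$ classes. Then
\[
\Phi_{k+1}(W)\ge\langle W,J^\phi\rangle-\frac\eps2\|J\|_2^2
+\frac12\|W-\eps J^\phi\|_\square-2\eps.
\]
\end{lemma}

\begin{proof}
Let $Z=W-\eps J^\phi$, and let $\cR$ be the common refinement of the steps of
$W$ and the classes of $\phi$. The cut norm of $Z$ is attained on a set
$A\times B$, where $A$ and $B$ are unions of cells of $\cR$. Writing
$Z[S]=\int_{S\times S}Z$, we have
\[
2\int_{A\times B}Z=Z[A\cup B]+Z[A\cap B]-Z[A\setminus B]-Z[B\setminus A].
\]
Hence there are a union of cells $S$ and a sign $s$ with
$sZ[S]\ge\frac12\|Z\|_\square$.

We cannot simply refine $\phi$ by $S$, since the classes must have equal
measure. Instead, let $p(x)$ be the average of $\one_S$ over the class of
$\phi$ containing $x$. On each cell of $\cR$, the function $\one_S-p$ is a
constant in $[-1,1]$. Choose $r\colon[0,1]\to\{\pm1\}$ whose average on each
cell is that constant. Then $r$ has average zero on each class of $\phi$, so
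$\phi^+=(\phi,r)$ is an equipartition into $2^{k+1}$ classes.

The function $g=p+r$ is constant on the classes of $\phi^+$ and takes values
in $[-1,2]$. It satisfies $\|g\|_2^2=\|p\|_2^2+1\le2$. It has the same average
as $\one_S$ on each cell of $\cR$, so $Z(g,g)=Z[S]$. The function
$Y(x,y)=J^\phi(x,y)+s\,g(x)g(y)$ equals $(J^+)^{\phi^+}$ for some
$J^+\in\cJ_{k+1}$, and therefore
\begin{align*}
\Phi_{k+1}(W)&\ge\langle W,Y\rangle-\frac\eps2\|Y\|_2^2\\
&=\langle W,J^\phi\rangle-\frac\eps2\|J\|_2^2+sZ(g,g)-\frac\eps2\|g\|_2^4.
\end{align*}
The last two terms add up to at least $\frac12\|Z\|_\square-2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inequality}]
Let $U$ be any $L^2$ graphon. For $J\in\cJ_m$ and any equipartition $\phi$, we
have $\langle U,J^\phi\rangle-\frac\eps2\|J\|_2^2\le\|U\|_2^2/(2\eps)$.
Together with \eqref{eq:nine}, this gives $\Phi_m(W)\le m\gamma$, where
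\[
\gamma=9\|W-U\|_\square+\frac{\|U\|_2^2}{2\eps m}.
\]
Since $\Phi_0(W)=0$, there is a $k<m$ with
$\Phi_{k+1}(W)-\Phi_k(W)\le\gamma$. Let $J\in\cJ_k$ attain $\Phi_k(W)$, and
let $\phi$ and $\phi'$ attain $\cC(W,J)$ and $\cC(W',J)$, respectively. By
Lemma~\ref{lem:increment},
\begin{equation}\label{eq:approxW}
\tfrac12\|W-\eps J^\phi\|_\square\le\gamma+2\eps.
\end{equation}

Let $D=D_{2^m}(W,W')$. Splitting each color into equal parts leaves $\cC$
unchanged, so $D_{2^j}(W,W')\le D$ for $j\le m$. All matrices in $\cJ_k$ and
$\cJ_{k+1}$ have entries at most $4m$ in absolute value. Consequently,
\[
\cC(W',J)-\frac\eps2\|J\|_2^2\ge\Phi_k(W)-4mD,\qquad
\Phi_{k+1}(W')\le\Phi_{k+1}(W)+4mD.
\]
Applying Lemma~\ref{lem:increment} to $W'$, $J$, and $\phi'$ yields
\begin{equation}\label{eq:approxWp}
\tfrac12\|W'-\eps J^{\phi'}\|_\square\le\gamma+8mD+2\eps.
\end{equation}
The graphons $J^\phi$ and $J^{\phi'}$ are rearrangements of each other. Hence
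\eqref{eq:approxW} and \eqref{eq:approxWp} give
\[
\dcut(W,W')\le36\|W-U\|_\square+\frac{2\|U\|_2^2}{\eps m}+8\eps+16mD.
\]
The infimum over $\eps>0$ of the two middle terms is $8\|U\|_2/\sqrt m$.
Taking the infimum over $U$ completes the proof.
\end{proof}

\section{Convergent sequences of graphs}
\label{sec:graphs}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:weak}. We write
$W_n=W_{G_n}$.

\subsection{Proof of (i)$\Rightarrow$(ii)$\Rightarrow$(iii) in Theorem~\ref{thm:main}}
\label{sec:forward}

Assume (i). The sequence is diffuse, because
\[
\kappa_{1/\pmax(G_n)}(W_n)\le\dcut(W_n,W)+\kappa_{1/\pmax(G_n)}(W)\to0.
\]
It is therefore mean field, by Lemma~\ref{lem:diffuse}. We have
$\cS_q(G_n)\subseteq\hS_q(W_n)$, and by (R) the Hausdorff distance between
these sets tends to zero. Moreover, $\hS_q(W_n)\to\hS_q(W)$ by \eqref{eq:lip}.
This proves (ii). The implication (ii)$\Rightarrow$(iii) follows from
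Theorem~\ref{thm:known}(ii) and Lemma~\ref{lem:compact}.

\subsection{Proof of (iii)$\Rightarrow$(i) in Theorem~\ref{thm:main}}
\label{sec:backward}

Assume (iii). Since $\EE_{\bu_q}(W,0)$ is finite, the set
$\Omega_{\bu_q,\eps}(G_n)$ is nonempty for all large $n$, and so
$\pmax(G_n)\le1/q+\eps$. As $q$ and $\eps$ are arbitrary, there are no
dominant nodes.

To apply Theorem~\ref{thm:inequality}, we must pass from the energies of $G_n$
to those of $W_n$. Let $\rho^{(n)}$ be fractional colorings with
$\alpha(G_n/\rho^{(n)})\to\ba$, and let $\phi_n$ be their roundings. Each
coordinate of $\alpha(G_n/\phi_n)$ has variance at most $\pmax(G_n)$, so
$\phi_n\in\Omega_{\ba,\eps}(G_n)$ with probability tending to $1$. Energies
are bounded by $\|J\|_\infty$ in absolute value, and hence for each $\eps>0$,
\begin{equation}\label{eq:roundE}
E_{\ba,\eps}(G_n,J)\le\E E_{\phi_n}(G_n,J)+o(1).
\end{equation}
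Rounding preserves the expected energy of every edge except the loops, so we
first show that loops are negligible.

\begin{lemma}\label{lem:loops}
Under assumption (iii), $\ell_n:=\sum_u|w_{uu}(G_n)|\to0$.
\end{lemma}

\begin{proof}
Let $T_n=\{u:w_{uu}(G_n)>0\}$. Pass to a subsequence along which
$\ell_n\to\ell$ and $\sum_{u\in T_n}\pi_u\to p$. Fix $k\in\N$ and use $2k$
colors. Let $J$ be diagonal, with $k$ entries $1$ followed by $k$ entries
$-1$. Let $\ba$ have $k$ entries $p/k$ followed by $k$ entries $(1-p)/k$.

Color the vertices independently, choosing uniformly among the first $k$
colors on $T_n$ and among the last $k$ colors elsewhere. The loops contribute
exactly $-\ell_n$ to the energy. The other edges contribute at most $1/k$ in
expectation. By \eqref{eq:roundE} and (iii), we get
$-\EE_\ba(W,J)\ge\ell-1/k$.

On the other hand, let $\rho\in\FP_{2k}$ satisfy $\alpha(\rho)=\ba$, and write
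$W=U+Z$ with $U\in L^2$. The function
$Y(x,y)=\sum_iJ_{ii}\rho_i(x)\rho_i(y)$ is bounded by $1$, so
$\|Y\|_2^2\le\|Y\|_1\le\sum_ia_i^2\le1/k$. Thus
$\langle U,Y\rangle\le\|U\|_2/\sqrt k$. If $\xi_1,\dots,\xi_{2k}$ are
independent uniform signs, then
\[
\sum_iJ_{ii}Z(\rho_i,\rho_i)
=\E Z\Bigl(\sum_i\xi_iJ_{ii}\rho_i,\ \sum_i\xi_i\rho_i\Bigr)\le4\|Z\|_\square,
\]
since both arguments take values in $[-1,1]$. It follows that
$-\EE_\ba(W,J)\le4\kappa_k(W)$. Hence $\ell\le1/k+4\kappa_k(W)$ for every $k$,
and $\ell=0$.
\end{proof}

Now fix $q$ and $J$, write $\bu=\bu_q$, and let $0<\eps<1/q$. We claim that
\begin{equation}\label{eq:compareE}
E_{\bu,\eps}(G_n,J)-o(1)\le\EE_\bu(W_n,J)\le E_{\bu,\eps}(G_n,J)+4q\eps\|J\|_\infty.
\end{equation}
For the first inequality, round a fractional coloring that attains
$\EE_\bu(W_n,J)$. The expected energy changes by at most
$2\ell_n\|J\|_\infty$, so \eqref{eq:roundE} and Lemma~\ref{lem:loops} apply.

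For the second, let $\phi\in\Omega_{\bu,\eps}(G_n)$ and put $\delta=q\eps$.
Define
\[
\rho_u(i)=(1-\delta)\one_{\phi(u)=i}+\frac1q-(1-\delta)\alpha_i(G_n/\phi).
\]
Because $\alpha_i(G_n/\phi)\le(1+\delta)/q$, this is a fractional coloring,
and $\alpha(G_n/\rho)=\bu$. Each $\rho_u$ is within $2\delta$ in $\ell^1$ of
the unit vector of $\phi(u)$. Thus
$\|\beta(G_n/\rho)-\beta(G_n/\phi)\|_1\le4\delta$, which proves the claim.

Letting $n\to\infty$ and then $\eps\to0$ in \eqref{eq:compareE}, we obtain
$\EE_\bu(W_n,J)\to\EE_\bu(W,J)$. The functions $J\mapsto\EE_\bu(W_n,J)$ are
$1$-Lipschitz with respect to $\|J\|_\infty$, so the convergence is uniform on
bounded sets. In other words, $D_q(W,W_n)\to0$ for every $q$. By
Theorem~\ref{thm:inequality},
\[
\limsup_{n\to\infty}\dcut(W,W_n)\le36\,\kappa_m(W)
\]
for every $m$, and the right side tends to zero. This proves (i).

\subsection{Proof of (i$'$)$\Rightarrow$(iv)$\Rightarrow$(v)$\Rightarrow$(i$'$) in Theorem~\ref{thm:main}}

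Assume (i$'$). The sequence is mean field by Section~\ref{sec:forward}, so
Proposition~\ref{prop:count} applies. By \eqref{eq:twoent}, we have
$S_{G_n}(x,\eps)=S(W_n,x,\eps)+o(1)$. By \eqref{eq:lip}, for each $\eps>0$ and
all large $n$,
\[
S(W,x,\eps/2)\le S(W_n,x,\eps)\le S(W,x,2\eps).
\]
Hence $N_{G_n}(x,\eps)$ has double limit $\lim_{\eps\to0}S(W,x,\eps)$, and
Lemma~\ref{lem:compact} gives (iv). Substituting the definition of
$I_q(\cdot,W)$ into Theorem~\ref{thm:known}(i) shows that (iv) implies (v).

Assume (v). As in Section~\ref{sec:backward}, finiteness of
$\FF_{\bu_q}(W,0)$ shows that there are no dominant nodes, and in particular
$|G_n|\to\infty$. We have $|\FF_\ba(W,J)-\EE_\ba(W,J)|\le\log q$, so
Theorem~\ref{thm:known}(iii) gives (iii). Thus (i) holds, and the sequence is
mean field.

It remains to show that the node weights are asymptotically uniform. Let
$G=G_n$ and $T=\{u:\pi_u<1/|G|\}$, and put $\pi(T)=\sum_{u\in T}\pi_u$. If the
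claim fails, then along a subsequence
\[
\frac{|T|}{|G|}-\pi(T)=\frac12\sum_u\bigl|\pi_u-1/|G|\bigr|\ge c>0.
\]
Let $\ba=(1/4,3/4)$ and $0<\theta\le1/8$. Define $\rho_u=(t_u,1-t_u)$, where
\[
t_u=\tfrac14+\theta\bigl(\one_T(u)-\pi(T)\bigr).
\]
Then $\alpha(G/\rho)=\ba$, and Taylor's theorem gives
$\Ent_G(\rho)\ge h(\ba)+c\theta\log3-5\theta^2$. By
Proposition~\ref{prop:count}, for each $\eps>0$,
\[
-F_{\ba,\eps}(G,0)\ge N_G(G/\rho,\eps)\ge h(\ba)+c\theta\log3-5\theta^2-o(1).
\]
But $-\FF_\ba(W,0)=h(\ba)$ by concavity of $h$. For small $\theta$ this
contradicts (v). The proof of Theorem~\ref{thm:main} is complete. \qed

\subsection{Proof of Theorem~\ref{thm:weak}}

A sequence that is convergent in metric is totally bounded, hence weakly
regular, and it converges to a generalized graphon. So (i) implies the other
statements by Theorem~\ref{thm:main}. Each of (ii), (iv), and (v) implies
(iii) by Theorem~\ref{thm:known}.

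Assume (iii). The functions $J\mapsto\EE_{\bu_q}(W_n,J)$ are $1$-Lipschitz and
vanish at $0$. By the Arzel\`a--Ascoli theorem and a diagonal argument, there
is a subsequence along which they converge uniformly on bounded sets for every
$q$. Along it, Theorem~\ref{thm:inequality} gives
\[
\limsup_{n,n'\to\infty}\dcut(W_n,W_{n'})\le36\sup_n\kappa_m(W_n)
\]
for every $m$. By weak regularity the subsequence is Cauchy, so it converges
to a generalized graphon $W$. By Theorem~\ref{thm:main}, its microcanonical
ground state energies converge to those of $W$. The energies of the whole
sequence converge, so they have the same limits. A second application of
Theorem~\ref{thm:main} shows that $G_n$ converges to $W$ in metric. \qed

\section{Energies do not determine quotients}
\label{sec:counter}

In this section we prove Theorem~\ref{thm:counter}. The idea is to superimpose
two copies of a graph $X$ on one vertex set. Energies are linear in the edge
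set, so this cannot produce a lower energy than $X$ does. It can, however,
produce a quotient that no power of $X$ comes close to.

Let $\Gamma$ be the group of vectors in $(\Z/8\Z)^4$ with coordinate sum zero,
and let $R=\{e_i-e_j:i\ne j\}\subset\Gamma$. Let $X$ and $X'$ be the Cayley
graphs of $\Gamma$ with generating sets $R$ and $3R$. They are $12$-regular
and edge-disjoint, and multiplication by $3$ is an isomorphism between them.
Let $K$ be their union, a $24$-regular graph on $\Gamma$.

\begin{lemma}\label{lem:base}
Every triangle of $K$ is contained in $X$ or in $X'$. The graph $X$ is
connected and not bipartite. Each neighborhood in $X$ induces a copy of the
same $4$-regular graph $L$, which is connected and not bipartite.
\end{lemma}

\begin{proof}
A triangle using both graphs would give $r+r'+3r''=0$ or $r+3r'+3r''=0$ in
$\Gamma$, with $r,r',r''\in R$. In the first sum, a coordinate where $r''$
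equals $1$ has a value in $\{1,\dots,5\}$. In the second, a coordinate where
$r$ equals $1$ has a value in $\{-5,-2,1,4,7\}$. None of these values is
divisible by $8$.

The set $R$ generates $\Gamma$, so $X$ is connected. The neighbors $e_i-e_j$
and $e_k-e_l$ of $0$ are adjacent exactly when the ordered pairs $(i,j)$ and
$(k,l)$ agree in precisely one position. This graph $L$ is $4$-regular and
connected, and it contains the triangle $(1,2),(1,3),(1,4)$. Hence neither $L$
nor $X$ is bipartite.
\end{proof}

We write $A\times B$ for the categorical product of graphs, in which two pairs
are adjacent if they are adjacent in both coordinates, and $X^n$ for the $n$th
power. By Lemma~\ref{lem:base}, there is a $\lambda<1$ that bounds the
absolute values of all nontrivial eigenvalues of the simple random walks on
$X$ and on $L$. The same bound holds for all their powers, since eigenvalues
multiply. Hence, if $(x,y)$ is a uniformly random directed edge of $X^n$ or
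$L^n$, then every real function $g$ satisfies
\begin{equation}\label{eq:poincare}
\E\bigl(g(x)-g(y)\bigr)^2\ge2(1-\lambda)\Var g.
\end{equation}

Let $x_K$ be the quotient of $K$ by the identity coloring, with $q=|\Gamma|$
colors. The next proof passes from expansion of neighborhoods to a global
statement, as in Garland's method \cite{Garland}.

\begin{lemma}\label{lem:gap}
There is a $c>0$ such that $d_1(X^n/\psi,x_K)\ge c$ for all $n$ and all
colorings $\psi\colon V(X^n)\to\Gamma$.
\end{lemma}

\begin{proof}
Let $\eta=d_1(X^n/\psi,x_K)$, and let $(x,y,z)$ be a uniformly random ordered
triangle of $X^n$. Every edge of $X^n$ lies in $4^n$ triangles, so each side
of the triangle is a uniformly random edge. Given $x$, the pair $(y,z)$ is a
uniformly random directed edge in the neighborhood of $x$, which is a copy of
$L^n$.

Let $f(x,y)$ be $1$ if $\psi(x)\psi(y)$ is an edge of $X$, and $0$ otherwise.
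Half of the edges of $K$ belong to $X$, so $|\E f-1/2|\le\eta$. Each side of
the triangle is mapped to an edge of $K$ with probability at least $1-\eta$.
When all three are, Lemma~\ref{lem:base} gives $f(x,y)=f(x,z)$. Thus
$\E(f(x,y)-f(x,z))^2\le3\eta$.

Let $g(x)=\E[f(x,y)\mid x]$. Applying \eqref{eq:poincare} in each neighborhood
gives
\[
\E\bigl(f(x,y)-g(x)\bigr)^2\le\frac{3\eta}{2(1-\lambda)}.
\]
Since $f$ is symmetric, the same bound holds with $g(y)$ in place of $g(x)$,
and so $\E(g(x)-g(y))^2\le6\eta/(1-\lambda)$. Applying \eqref{eq:poincare} in
$X^n$ gives $\Var g\le3\eta/(1-\lambda)^2$. Therefore
\[
\frac14-\eta^2\le\Var f=\E\bigl(f(x,y)-g(x)\bigr)^2+\Var g\le\frac{5\eta}{(1-\lambda)^2},
\]
which bounds $\eta$ away from zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Consider the sequence
\begin{equation}\label{eq:sequence}
X,\quad K\times X,\quad X^2,\quad K\times X^2,\quad X^3,\quad K\times X^3,\quad\dots
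\end{equation}
of regular simple graphs, whose degrees tend to infinity. Pulling a coloring
back along a projection from a product of regular graphs preserves its
quotient. In particular, $x_K$ is a quotient of every $K\times X^n$. By
Lemma~\ref{lem:gap}, the sequence \eqref{eq:sequence} does not have convergent
quotients.

We claim that for all $\ba$, $\eps$, and $J$,
\begin{equation}\label{eq:monotone}
E_{\ba,\eps}(X^n,J)\ge E_{\ba,\eps}(K\times X^n,J)\ge E_{\ba,\eps}(X^{n+1},J).
\end{equation}
The first inequality follows by pulling back colorings. For the second, note
that $K\times X^n$ is the edge-disjoint union of $X\times X^n$ and
$X'\times X^n$. Both are isomorphic to $X^{n+1}$, and all three graphs have
the same vertex set and hence the same set $\Omega_{\ba,\eps}$. For each
$\phi$ in this set,
\[
E_\phi(K\times X^n,J)=\tfrac12E_\phi(X\times X^n,J)+\tfrac12E_\phi(X'\times X^n,J)
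\ge E_{\ba,\eps}(X^{n+1},J).
\]

By \eqref{eq:monotone}, for each $\eps$ the energies are monotone along
\eqref{eq:sequence}, and they eventually lie in
$[-\|J\|_\infty,\|J\|_\infty]$. They therefore converge. The limit is monotone
in $\eps$, so the double limit exists. By Theorem~\ref{thm:meanfield}(ii), the
microcanonical free energies converge as well. This proves (i).

For (ii), take the sequence $(X^n)$. The sets $\cS_q(X^n)$ increase with $n$,
so they converge, and Theorem~\ref{thm:meanfield}(i) shows that $(X^n)$ is LD
convergent. Suppose that it were convergent in metric, with limit $W$. By
Theorem~\ref{thm:main}, its microcanonical ground state energies would
converge to those of $W$, and by \eqref{eq:monotone} so would those of
\eqref{eq:sequence}. Theorem~\ref{thm:main} would then imply that
\eqref{eq:sequence} has convergent quotients, which is false.
\end{proof}

\end{document}
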